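\documentclass[12pt]{article}
\title{A short proof of Johnson's criterion for uniform finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\maketitle

\begin{abstract}
  Johnson proved that elimination of $\exists^\infty$ in $T^{\eq}$ can
  be tested on sets of unary imaginaries, that is, on sets of codes for
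  definable subsets of the home sort.  We prove this by one elementary
  induction.  To count the classes of an equivalence relation on
  $M^{n+1}$, project them to the first coordinate.  The hypothesis
  bounds the number of projections, and induction bounds the number of
  classes with a given projection.  The nonstandard counting functions
  and the analysis of finite covers in the original proof are not
  needed.
\end{abstract}

\section{Conventions}
Our terminology comes from \cite{johnson}.  Parameters are always
allowed, and definable relations and families may involve imaginary
sorts.  An \emph{interpretable set} in a one-sorted structure $M$ is
the quotient of a definable subset of some $M^n$ by a definable
equivalence relation.  Up to definable bijection, these are the
definable sets of $M^{\eq}$.

\begin{definition}
  The quantifier \emph{$\exists^\infty$ is eliminated on} an
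  interpretable set $X$ if each definable family $\{D_b\}_{b \in Y}$
  of subsets of $X$ admits a bound $N \in \Nn$ such that
  \[ D_b \text{ is finite} \implies |D_b| \le N
     \qquad \text{for all } b \in Y. \]
  If this holds for all interpretable sets in all models of $T$, then
  \emph{$T^{\eq}$ eliminates $\exists^\infty$}, or has \emph{uniform
  finiteness}.
\end{definition}

In an $\aleph_0$-saturated structure, such a bound exists exactly when
$\{b : D_b \text{ is infinite}\}$ is definable.  We work with the
bounds directly, so saturation plays no part in the main proof.

\begin{example}\label{padic}
  In $\Qq_p$, the intervals $[0,\gamma]$ of the value group $\Zz$ form
  a definable family of finite sets of unbounded size.  So
  $\exists^\infty$ is not eliminated on the value group, although it
  is eliminated on the field; see \cite[\S\S1--2]{johnson}.
\end{example}

\section{Why do unary imaginaries suffice?}
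By Example~\ref{padic}, uniform finiteness for elements of the home
sort does not give uniform finiteness for imaginaries.  Johnson
\cite[Theorem~2.3]{johnson} showed that uniform finiteness for
\emph{definable subsets} of the home sort does.  Halevi, Hasson, and
Peterzil have since applied his criterion to power-bounded $T$-convex
fields \cite[Proposition~A.5]{semisimple} and to weakly o-minimal
expansions of groups \cite{weakly}.

The only earlier proof that we know is Johnson's.  He adjoins counting
functions to $M^{\eq}$, passes to a saturated extension, and calls a
set \emph{tame} if all pseudofinite definable families of its subsets
are finite.  He shows that tameness passes to subsets and unions, and
then to finite covers, by induction on the size of the fibers.  This
controls families of sections of a finite cover, which in turn gives
tameness of products, and hence of $M^n$.

That argument treats imaginaries as codes of arbitrary definable
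subsets of $M^n$.  We keep them as equivalence classes, which are
\emph{pairwise disjoint}.  A class is then determined by any one of
its non-empty slices, and there is no need to follow all the slices at
once by means of sections.

The device of treating one coordinate at a time, and recovering a
class from a point or a type inside it, is borrowed from proofs of
elimination of imaginaries.  See the Lascar--Pillay argument for
strongly minimal theories \cite[Lemma~1.6]{pillay}, and Hrushovski's
criterion as presented in \cite[Theorem~3.1]{acvf}.  None of these
results is used below.

Let $T$ be a one-sorted theory, and let $M$ be any model of $T$.

\begin{definition}[{\cite[Definition~2.2]{johnson}}]
  A \emph{set of unary imaginaries} is an interpretable set $Z$
  admitting a definable relation $R \subseteq Z \times M$ whose fibers
  $R_z \subseteq M$, for $z \in Z$, are pairwise distinct.
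\end{definition}

\begin{theorem}[Johnson]\label{main}
  If $\exists^\infty$ is eliminated on all sets of unary imaginaries
  in $M$, then it is eliminated on all interpretable sets in $M$.
  Hence $T^{\eq}$ eliminates $\exists^\infty$ exactly when the models
  of $T$ satisfy this hypothesis.
\end{theorem}

\begin{proof}
  We prove the following statement by induction on $n$.
  \begin{itemize}
  \item[$(*_n)$] For every definable family $\{E_b\}_{b \in Y}$ of
    equivalence relations on subsets $\dom E_b \subseteq M^n$, there
    is $N \in \Nn$ such that each $E_b$ with finitely many classes has
    at most $N$ classes.
  \end{itemize}
  This is enough.  Given a definable family $\{D_b\}_{b \in Y}$ of
  subsets of an interpretable set $S/E$, with $S \subseteq M^n$, let
  $E_b$ be the restriction of $E$ to the union of the classes in
  $D_b$.  Then $E_b$ has exactly $|D_b|$ classes.

  As $M^0$ is a point, $(*_0)$ holds with $N = 1$.  Assume $(*_n)$,
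  and let $\{E_b\}_{b \in Y}$ be a definable family of equivalence
  relations on subsets of $M \times M^n$.  Let
  $\pi : M \times M^n \to M$ be the first projection.  We choose two
  bounds.

  \emph{Projections.}  For $b \in Y$ and $x \in \dom E_b$, let
  $U_{b,x} \subseteq M$ be the image under $\pi$ of the $E_b$-class of
  $x$.  Identify two pairs $(b,x)$ and $(b',x')$ when
  $U_{b,x} = U_{b',x'}$.  The quotient $Z$ is a set of unary
  imaginaries, as witnessed by the relation $a \in U_{b,x}$.  The sets
  \[ Z_b = \{U_{b,x} : x \in \dom E_b\}
         = \{\pi(C) : C \text{ is an $E_b$-class}\} \]
  form a definable family of subsets of $Z$.  By hypothesis, there is
  $k$ such that every finite $Z_b$ has at most $k$ elements.

  \emph{Slices.}  For $(b,a) \in Y \times M$, define an equivalence
  relation $E_{b,a}$ on a subset of $M^n$ by
  \[ y \mathrel{E_{b,a}} y' \iff (a,y) \mathrel{E_b} (a,y'). \]
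  Its classes correspond bijectively to the $E_b$-classes $C$ with
  $a \in \pi(C)$.  By $(*_n)$, applied to this family indexed by
  $Y \times M$, there is $\ell$ such that every $E_{b,a}$ with
  finitely many classes has at most $\ell$ classes.

  Now suppose that $E_b$ has finitely many classes.  Then $Z_b$ is
  finite, so the map $C \mapsto \pi(C)$ on $E_b$-classes takes at most
  $k$ values.  Each value $U$ is non-empty; pick $a \in U$.  The
  classes $C$ with $\pi(C) = U$ give distinct classes of $E_{b,a}$.
  But $E_{b,a}$ has finitely many classes, since $E_b$ does, so it has
  at most $\ell$.  Thus each value is taken at most $\ell$ times, and
  $E_b$ has at most $k\ell$ classes.  This proves $(*_{n+1})$.
\end{proof}

\begin{remark}
  The coordinates need not come from the same sort.  With a product of
  $n$ sorts in place of $M^n$, the proof applies to many-sorted
  theories, where a unary imaginary codes a subset of a single sort.
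\end{remark}

\section{C-minimal expansions of ACVF, revisited}
Johnson's application of the criterion \cite[\S3]{johnson} also takes
place in the expansion by nonstandard counting functions.  For
completeness, we restate it with ordinary bounds.  The ideas in this
section are his, and Theorem~\ref{main} does not depend on it.

Let $T$ be a C-minimal expansion of the theory ACVF of algebraically
closed non-trivially valued fields.  Fix an $\aleph_0$-saturated model
$K$, with valuation $v$ and value group $\Gamma$.  A \emph{ball} is an
open or closed ball with radius in $\Gamma$, a point, or $K$ itself.
By C-minimality, each definable subset of $K$ is a boolean combination
of balls.  A \emph{Swiss cheese} is a ball, called its \emph{block},
minus finitely many pairwise disjoint proper subballs, called its
\emph{holes}.

\begin{fact}[Holly \cite{holly}]\label{cheese}
  Every boolean combination $U$ of balls has a unique expression as a
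  finite disjoint union of Swiss cheeses in which no block is equal to
  a hole.
\end{fact}

Write $\mathcal{B}(U)$ for the set of blocks and holes in this
expression.  If $\{U_b\}_{b \in Y}$ is a definable family of subsets
of $K$, then $|\mathcal{B}(U_b)| \le m$ is a definable condition on
$b$ for each $m$.  By saturation, one $m$ works for all $b$.  It
follows that $\{\mathcal{B}(U_b)\}_{b \in Y}$ is a definable family of
finite sets of bounded size.

\begin{lemma}\label{balls}
  The quantifier $\exists^\infty$ is eliminated on the set of balls.
\end{lemma}
\begin{proof}
  Given a definable family $\{S_b\}_{b \in Y}$ of sets of balls, let
  $U_b$ be the union of the members of $S_b$ that are minimal under
  inclusion, and let
  \[ V_b = \{x \in K^\times : v(x)
     \text{ is the radius of a member of } S_b\}. \]
  Choose $m$ bounding $|\mathcal{B}(U_b)|$ and $|\mathcal{B}(V_b)|$
  for all $b$.

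  Suppose that $S_b$ is finite.  Its minimal members are pairwise
  disjoint, so they are the Swiss cheeses of $U_b$ in
  Fact~\ref{cheese}.  Similarly, the Swiss cheeses of $V_b$ are the
  spheres $\{x : v(x) = \gamma\}$, one for each radius
  $\gamma \in \Gamma$ occurring in $S_b$.  Indeed, their blocks are
  closed balls and their holes are open balls, and these cannot
  coincide because $\Gamma$ is dense.  So $S_b$ has at most $m$
  minimal members and involves at most $m$ radii.

  A member of $S_b$ that is neither minimal nor $K$ is determined by a
  minimal member inside it, its radius, and whether it is open or
  closed.  Hence $|S_b| \le 2m^2 + m + 1$.
\end{proof}

\begin{proposition}[{Johnson \cite[Proposition~3.4]{johnson}}]
  For every C-minimal expansion $T$ of ACVF, the theory $T^{\eq}$ has
  uniform finiteness.
\end{proposition}
\begin{proof}
  Bounds pass to elementary substructures, so it is enough to work in
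  $K$ as above.  Let $Z$ be a set of unary imaginaries, witnessed by
  $R$, and let $\{D_b\}_{b \in Y}$ be a definable family of subsets of
  $Z$.  The sets $S_b = \bigcup_{z \in D_b} \mathcal{B}(R_z)$ form a
  definable family, so Lemma~\ref{balls} gives a bound $N$ on the
  finite ones.  If $D_b$ is finite, then so is $S_b$, and the sets
  $R_z$ for $z \in D_b$ are distinct boolean combinations of its
  members.  Therefore $|D_b| \le 2^{2^N}$, and Theorem~\ref{main}
  applies.
\end{proof}

\end{document}
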